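\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathsf D}
\newcommand{\cc}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ca}{Ca}

\begin{document}

\title{On Krull monoids with large catenary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Krull monoid $H$ with finite class group $G$ and with prime divisors in all classes. Its catenary degree $\cc(H)$ is at most the Davenport constant $\D(G)$, and the groups with $\cc(H)=\D(G)-s$ are known for $s=0$ and $s=1$. We characterize them for every $s$, apart from finitely many groups for each $s$: either $\exp(G)=\D(G)-s$, or $G$ is a $2$-group with $\D(2G)=s+1$. In particular, we obtain the catenary degree and the set of distances for $G=C_2^r\oplus K$, where $K$ is any finite abelian $2$-group and $r$ is large. We also prove that the positive catenary degrees of the elements of $H$ fill the interval $[2,\cc(H)]$ whenever $\D(G)\ge4$. This was known under the hypothesis $\D(G)=\D^*(G)$.
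\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a commutative cancellative monoid in which every non-unit is a product of atoms. The catenary degree $\cc(a)$ of an element $a\in H$ is the least $N$ such that one can pass from any factorization of $a$ to any other by steps in which at most $N$ atoms are replaced by at most $N$ atoms. The supremum $\cc(H)$ of these numbers is a standard measure of non-unique factorization. It is tied to minimal presentations (\cite{CGLPR}) and it bounds the gaps in sets of lengths (see \cite{GHK, GZ20}). If $H$ is a Krull monoid with finite class group $G$, $|G|\ge3$, and prime divisors in all classes, such as the monoid of nonzero integers of a number field, then $\cc(H)$ is a function of $G$ and is at most the Davenport constant $\D(G)$. Geroldinger, Grynkiewicz, and Schmid gave a general lower bound and, for a wide class of groups, reduced the computation to products of two atoms (\cite{GGS}). Nevertheless, few exact values are available. The groups with $\cc(H)=\D(G)$ are listed in \cite{GHK}, and those with $\cc(H)=\D(G)-1$ were found by Geroldinger and Zhong (\cite{GZ15}). Some small groups have been treated individually, most recently $C_4^3$ (\cite{Small}).

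We address two problems: which values the catenary degrees of single elements take, and which groups satisfy $\cc(H)=\D(G)-s$ for a given $s$. Section \ref{2} fixes notation, and the earlier results are collected in Proposition \ref{2.3}. The first problem was solved by Fan and Geroldinger (\cite{FG}) for groups with $\D(G)=\D^*(G)$, and Theorem \ref{3.1} removes this hypothesis. Theorem \ref{5.1} solves the second problem for every $s$ and for all groups whose Davenport constant exceeds an explicit function of $s$. It rests on the sharp upper bound in Theorem \ref{4.1}. We do not treat the finitely many remaining groups for each $s$, and we do not determine the catenary degree for arbitrary $G$. Our method needs $\D(G)-\cc(H)$ to be at most a small multiple of $\sqrt{\D(G)}$.

\section{Catenary degrees in Krull monoids: Background}\label{2}

We write $\N$ for the positive integers, and $[a,b]$ for the set of integers $x$ with $a\le x\le b$. Our terminology follows \cite{GHK}.

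\medskip\noindent
{\bf Factorizations and distances.}
A factorization $z$ of $a\in H$ is a formal commutative product of atoms, taken up to associates, whose value is associated to $a$. Its length $|z|$ is the number of factors, and $\mathsf L(a)$ is the set of all such lengths. The set $\Delta(H)$ consists of the differences of consecutive elements of the sets $\mathsf L(a)$. The \emph{distance} of two factorizations is the larger of the two lengths which remain after their common atoms have been cancelled. An \emph{$N$-chain} is a finite list of factorizations of $a$ in which consecutive members have distance at most $N$. Thus $\cc(a)$ is the least $N\ge0$ such that any two factorizations of $a$ are joined by an $N$-chain. Distinct factorizations of an element have distance at least $2$, whence
\[
\Ca(H)=\{\cc(a)\mid a\in H,\ \cc(a)>0\}\subset[2,\cc(H)]\,.
\]

\medskip\noindent
{\bf Zero-sum sequences.}
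Let $G$ be an additive finite abelian group. A \emph{sequence} over $G$ is an element $S=g_1\cdot\ldots\cdot g_l$ of the free abelian monoid on $G$. It has length $|S|=l$, sum $\sigma(S)=g_1+\ldots+g_l$, and support $\supp(S)=\{g_1,\ldots,g_l\}$. The number of terms equal to $g$ is $\mathsf v_g(S)$, and $-S$ arises by negating every term. We call $S$ \emph{zero-sum free} if no nontrivial subsequence has sum zero. The sequences with sum zero form a monoid $\mathcal B(G)$, and $\D(G)$ is the largest length of an atom of $\mathcal B(G)$. Proper subsequences of atoms are zero-sum free, and zero-sum free sequences have length at most $\D(G)-1$. We abbreviate $\cc(\mathcal B(G))$, $\Ca(\mathcal B(G))$, and $\Delta(\mathcal B(G))$ to $\cc(G)$, $\Ca(G)$, and $\Delta(G)$.

\begin{proposition}\label{2.1}
Let $H$ be a Krull monoid with finite class group $G$ and with prime divisors in all classes. There is a surjective homomorphism $\boldsymbol\beta\colon H\to\mathcal B(G)$ such that, for all $a\in H$,
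\[
\mathsf L(a)=\mathsf L(\boldsymbol\beta(a))\quad\text{and}\quad \cc(\boldsymbol\beta(a))\le\cc(a)\le\max\{\cc(\boldsymbol\beta(a)),2\}\,.
\]
Hence $\Delta(H)=\Delta(G)$, and $\cc(H)=\cc(G)$ if $|G|\ge3$.
\end{proposition}

\begin{proof}
This is contained in \cite[Theorems 3.2.5 and 3.4.10]{GHK}.
\end{proof}

Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r=\exp(G)$. We denote by $\mathsf r_2(G)$ the number of even $n_i$. Thus both $G/2G$ and $G[2]=\{g\in G\mid 2g=0\}$ have order $2^{\mathsf r_2(G)}$. We put
\[
\D^*(G)=1+\sum_{i=1}^r(n_i-1)\quad\text{and}\quad
\cc^*(G)=\max\Big\{n_r,\ 1+\sum_{i=1}^r\Big\lfloor\frac{n_i}2\Big\rfloor\Big\}\,.
\]

\begin{proposition}\label{2.2}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item We have $\D(G)\ge\D^*(G)$, with equality for $p$-groups, for groups of rank at most two, and for the groups $C_2^2\oplus C_{2n}$.
\item If $g_1,\ldots,g_l\in G$, then at least $2^{l-\D(G)+1}$ subsets $I\subset[1,l]$, the empty set included, satisfy $\sum_{i\in I}g_i=0$.
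\end{enumerate}
\end{proposition}

\begin{proof}
For 1., see \cite[Chapter 5]{GHK} and \cite{EB}. Statement 2. goes back to Olson (\cite{Ol}), and we include an argument. Start with the family of all $N$ such subsets. As long as the family has two members, choose an index on which two members differ, split the family according to this index, and keep a smallest part. After at most $\log_2N$ steps a single set $I$ is left. Let $J$ be the set of indices which were never chosen. Then $\prod_{j\in J\setminus I}g_j\prod_{j\in J\cap I}(-g_j)$ is zero-sum free, because the symmetric difference of $I$ with the index set of a zero-sum subsequence would also be left. Hence $l-\log_2N\le\D(G)-1$.
\end{proof}

For $|G|\ge3$, let $\daleth(G)$ be the maximum of $\min(\mathsf L(UV)\setminus\{2\})$ over all atoms $U,V$ of $\mathcal B(G)$ with $\mathsf L(UV)\ne\{2\}$. The following results are the ones closest to ours.

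\begin{proposition}\label{2.3}
Let $G$ be a finite abelian group with $|G|\ge3$.
\begin{enumerate}
\item $\cc^*(G)\le\daleth(G)\le2+\max\Delta(G)\le\cc(G)\le\D(G)$.
\item If $\cc(G)>\frac12\D(G)+1$, then $\daleth(G)=2+\max\Delta(G)=\cc(G)$.
\item $\Delta(G)=[1,\max\Delta(G)]$.
\item We have $\cc(G)=\D(G)$ precisely for the cyclic groups and the elementary $2$-groups. We have $\cc(G)=\D(G)-1$ precisely for the groups $C_2\oplus C_{2n}$ and $C_2^{r-1}\oplus C_4$ with $n,r\ge2$.
\item If $\D(G)=\D^*(G)\ge4$, then $\Ca(G)=[2,\cc(G)]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For 1. and for the inequality $\cc(G)\le\max\{\lfloor\frac12\D(G)+1\rfloor,\daleth(G)\}$, which implies 2., see \cite[Sections 3 and 4]{GGS}. Statement 3. is the main result of \cite{GY}. For 4., see \cite[Theorem 6.4.7]{GHK} and \cite{GZ15}, and for 5., see \cite{FG}.
\end{proof}

\section{The set of catenary degrees}\label{3}

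The hypothesis $\D(G)=\D^*(G)$ in Proposition \ref{2.3}.5 is a real restriction. The difference $\D(G)-\D^*(G)$ is unbounded in rank five (\cite{Wa}), and it can be positive for groups of the form $C_n^r$ (\cite{GGWZ}). In this section we show that the hypothesis is not needed.

\begin{theorem}\label{3.1}
Let $H$ be a Krull monoid with finite class group $G$ and with prime divisors in all classes. If $\D(G)\ge4$, then $\Ca(H)=[2,\cc(H)]$.
\end{theorem}

The main step is the following lemma. Replacing two terms of a shortest example by their sum is the device used by Geroldinger and Yuan for the set of distances (\cite{GY}). Here we apply it to whole chains.

\begin{lemma}\label{3.2}
Let $k\ge3$, and let $A\in\mathcal B(G)$ have minimal length subject to $\cc(A)\ge k$. Then $\cc(A)=k$.
\end{lemma}

\begin{proof}
The sequence $A$ is not an atom, and $0\notin\supp(A)$ by minimality. Call two factorizations of $A$ \emph{equivalent} if a $k$-chain joins them. We use two criteria.
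\begin{itemize}
\item[(i)] Any two factorizations of length at most $k$ are equivalent.
\item[(ii)] Let $A=YY'$ with $Y,Y'\in\mathcal B(G)$ nontrivial. Then all factorizations which \emph{refine} this decomposition, that is, which are the product of a factorization of $Y$ and one of $Y'$, are equivalent.
\end{itemize}
The first is obvious, and the second holds because $\cc(Y),\cc(Y')\le k-1$.

Let $z$ and $z'$ be factorizations of $A$. We have to show that they are equivalent, and by (i) we may suppose that $|z'|\ge3$. Choose a subsequence $gh$ of one of the atoms of $z$, and set $A^*=A(gh)^{-1}(g+h)$. Then $\cc(A^*)\le k-1$.

Let $y$ be a factorization of $A^*$. A \emph{lift} of $y$ is a factorization of $A$ obtained by choosing an atom $X$ of $y$ which contains $g+h$, and replacing it by a factorization of $X(g+h)^{-1}gh$. Since $X(g+h)^{-1}$ is zero-sum free, the latter factorization has at most two atoms. So a lift of $y$ has length at most $|y|+1$.

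We claim that all lifts of all factorizations of $A^*$ are equivalent. First consider two lifts of the same $y$. If $|y|\le k-1$, then (i) applies. If $|y|\ge k\ge3$, then some atom of $y$ is untouched in both lifts, and (ii) applies. Next let $y\ne y'$ have distance at most $k-1$. If they share no atom, then $|y|,|y'|\le k-1$, and (i) applies to their lifts. If they share an atom $X$, then both refine the decomposition $A^*=X\cdot(A^*X^{-1})$ into nontrivial factors. One of these two factors contains $g+h$. Lifting $y$ and $y'$ inside this factor, we obtain two factorizations to which (ii) applies. Since $\cc(A^*)\le k-1$, the claim follows.

Finally, each of $z$ and $z'$ refines a decomposition $A=YY'$ with $gh\mid Y$ and $Y'$ nontrivial. For $z$, take $Y$ to be the atom chosen above, and for $z'$, take the product of at most two suitable atoms. Any such decomposition is also refined by a lift, as one sees by factoring $Y(gh)^{-1}(g+h)$ and $Y'$ separately. By (ii) and the claim, $z$ and $z'$ are equivalent.
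\end{proof}

\begin{proof}[Proof of Theorem \ref{3.1}]
By Proposition \ref{2.1}, it is enough to show that $[2,\cc(G)]\subset\Ca(G)$. Lemma \ref{3.2} gives $[3,\cc(G)]\subset\Ca(G)$. For the value $2$, we need a sequence $A$ with more than one factorization and with $\mathsf L(A)=\{2\}$.

If $G$ has an element $g$ of order $n\ge4$, take $A=g^{2n-4}(2g)^2$. Its factorizations are $(g^{n-2}(2g))^2$ and $(g^n)(g^{n-4}(2g)^2)$. Otherwise $\D(G)\ge4$ implies that $G$ contains $C_3^2$ or $C_2^3$. If $e_1,e_2$ is a basis of $C_3^2$ and $e_0=e_1+e_2$, take $A=e_0^4e_1^2e_2^2$. Its factorizations are $(e_0^2e_1e_2)^2$ and $(e_0^3)(e_0e_1^2e_2^2)$. In $C_2^3$, take the product of the seven nonzero elements. It has seven factorizations, each consisting of an atom of length three and an atom of length four.
\end{proof}

\section{A sharp upper bound}\label{4}

This section is devoted to the following bound. For $2$-groups, its right hand side equals the lower bound $\cc^*(G)$.

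\begin{theorem}\label{4.1}
Let $H$ be a Krull monoid with finite class group $G$ and with prime divisors in all classes. Let $s\in\N$, and suppose that $\D(G)\ge127s^2$ and $\cc(H)\ge\D(G)-s$. Then
\[
\cc(H)\le\max\Big\{\exp(G),\ \frac{\D(G)+\mathsf r_2(G)+1}{2}\Big\}\,.
\]
\end{theorem}

We first draw a consequence. Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ be a $2$-group of rank $r$, and let $t=\D(2G)-1=\sum_{i=1}^r(n_i/2-1)$. Proposition \ref{2.2}.1 gives $\D(G)=r+2t+1$, and therefore
\begin{equation}\label{two}
1+\sum_{i=1}^r\frac{n_i}2=\frac{\D(G)+\mathsf r_2(G)+1}2=\D(G)-t\qquad\text{and}\qquad\exp(G)\le2t+2\,.
\end{equation}

\begin{corollary}\label{4.2}
Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ be a $2$-group of rank $r\ge2$ with $r\ge127(\D(2G)-1)^2$. Then
\[
\cc(G)=1+\frac12\sum_{i=1}^rn_i\qquad\text{and}\qquad\Delta(G)=\Big[1,\ \frac12\sum_{i=1}^rn_i-1\Big]\,.
\]
In particular, this applies to $C_2^m\oplus K$ for every finite abelian $2$-group $K$ and all large $m$.
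\end{corollary}

\begin{proof}
By \eqref{two} and Proposition \ref{2.3}.1, we have $\D(G)-t\le2+\max\Delta(G)\le\cc(G)\le\D(G)$. If $t\ge1$, then Theorem \ref{4.1} with $s=t$ yields $\cc(G)\le\D(G)-t$, since $\exp(G)\le2t+2\le\D(G)-t$. So $2+\max\Delta(G)=\cc(G)=\D(G)-t$ for all $t\ge0$. Now use Proposition \ref{2.3}.3.
\end{proof}

The proof of Theorem \ref{4.1} uses the next lemma three times.

\begin{lemma}\label{4.3}
Let $T=a_1\cdot\ldots\cdot a_u$ and $T_0=b_1\cdot\ldots\cdot b_v$ be sequences over a finite abelian group $G$, where $T_0$ may be trivial. Suppose that no coefficient equals $1$ in any equation
\[
\sum_{i=1}^u\alpha_ia_i+\sum_{j=1}^v\beta_jb_j=0\quad\text{with}\quad\alpha_i\in[0,2]\ \text{ and }\ \beta_j\in[0,1]\,.
\]
Then $2|T|+|T_0|\le\D(G)-1+\min\{\mathsf r_2(G),|\supp(T)|\}$.
\end{lemma}

\begin{proof}
For $I\subset[1,u]$, put $a_I=\sum_{i\in I}a_i$. By hypothesis, the index sets of zero-sum subsequences of $T^2T_0$ correspond bijectively to the members of $\mathcal I=\{I\subset[1,u]\mid2a_I=0\}$.

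If $I,J\in\mathcal I$ and $a_I=a_J$, then $a_I+a_J=0$. No coefficient of this equation is $1$, so $I=J$. Thus $|\mathcal I|\le|G[2]|=2^{\mathsf r_2(G)}$. If $I\in\mathcal I$, $i\in I$, and $a_j=a_i$, then $j\in I$, for otherwise the coefficients $(2,0)$ at $(i,j)$ could be changed to $(1,1)$. Thus $|\mathcal I|\le2^{|\supp(T)|}$. Now apply Proposition \ref{2.2}.2 to $T^2T_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
Put $k=\cc(H)=\cc(G)$. We suppose that $k>\exp(G)$ and show that $2(k-1)\le\D(G)-1+\mathsf r_2(G)$. The hypotheses give
\[
\D(G)\le k+s,\qquad k\ge126s^2,\qquad\text{and}\qquad k>\tfrac12\D(G)+1\,.
\]
By Proposition \ref{2.3}.2, there are atoms $U,V,W_1,\ldots,W_k$ such that
\begin{equation}\label{gap}
UV=W_1\cdot\ldots\cdot W_k\qquad\text{and}\qquad\mathsf L(UV)\cap[3,k-1]=\emptyset\,.
\end{equation}
Write $W_i=U_iV_i$ with $U=U_1\cdot\ldots\cdot U_k$ and $V=V_1\cdot\ldots\cdot V_k$. If $V_i$ were trivial, then $W_i=U$, and $V$ would be a product of $k-1\ge2$ atoms. Hence all $V_i$, and likewise all $U_i$, are nontrivial. We set
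\[
g_i=\sigma(U_i)=-\sigma(V_i)\qquad\text{and}\qquad G'=\langle g_1,\ldots,g_k\rangle\,.
\]
Then $g_1+\ldots+g_k=0$ and $\D(G')\le\D(G)\le k+s$.

Since $|UV|\le2k+2s$, at most $2s$ of the $W_i$ have length greater than $2$. Put $\ell=k-2s$, and renumber so that $|W_i|=2$ for all $i\in[1,\ell]$. Then $S=g_1\cdot\ldots\cdot g_\ell$ satisfies $W_1\cdot\ldots\cdot W_\ell=S(-S)$. Being a proper subsequence of $U$, the sequence $S$ is zero-sum free. In particular, terms of order $2$ occur only once in $S$, and $-g\notin\supp(S)$ for each $g\in\supp(S)$ of larger order. We proceed with four assertions.

\subsection*{Assertion A} Every atom dividing $S(-S)$ equals $g(-g)$ for some $g\in\supp(S)$.

\begin{proof}[Proof of Assertion A]
Assume that an atom $X$ with $|X|\ge3$ divides $S(-S)$. No sequence of the form $g(-g)$ divides $X$. It follows that $X(-X)$ divides $S(-S)$ and that the quotient is a product of $\ell-|X|$ atoms of length $2$. So $UV$ has a factorization of length $2+(\ell-|X|)+2s\in[4,k-1]$, contrary to \eqref{gap}.
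\end{proof}

\subsection*{Assertion B} We have $\mathsf v_g(S)<k/2$ for all $g\in G$.

\begin{proof}[Proof of Assertion B]
Let $m=\mathsf v_g(S)$ and $n=\ord(g)$. Then $m<n<k$, and it suffices to show that $2m\le n$. Otherwise $a=n-m$ lies in $[1,m-1]$, and $UV$ is the product of the nontrivial zero-sum sequences
\[
Z=(Ug^{-a})(-g)^m\qquad\text{and}\qquad Z'=(V(-g)^{-m})g^a\,.
\]
Since $Ug^{-a}$ and $V(-g)^{-m}$ are zero-sum free, factorizations of $Z$ and $Z'$ have at most $m$ and $a$ atoms, respectively. Moreover, $Z$ is not an atom, because $g(-g)$ is a proper subsequence of it. Thus $\mathsf L(UV)$ meets $[3,n]$, contrary to \eqref{gap}.
\end{proof}

By a \emph{relation} we mean a vector $\eps\in\{-1,0,1\}^k$ with $\sum_{i=1}^k\eps_ig_i=0$. We call it \emph{partial} if at least one entry is $0$, and we define its \emph{imbalance} as
\[
\delta(\eps)=\sum_{g\in\supp(S)}\ \Big|\sum_{i\in[1,\ell],\ g_i=g}\eps_i\Big|\,.
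\]

\subsection*{Assertion C} Every partial relation $\eps$ satisfies $\delta(\eps)\le4s$.

\begin{proof}[Proof of Assertion C]
We may suppose that $I=\{i\mid\eps_i\ne0\}$ is nonempty. Then
\[
Z_+=\prod_{\eps_i=1}U_i\prod_{\eps_i=-1}V_i\qquad\text{and}\qquad Z_-=\prod_{\eps_i=1}V_i\prod_{\eps_i=-1}U_i
\]
are nontrivial zero-sum sequences, and $UV=Z_+Z_-\prod_{i\notin I}W_i$. Factor $Z_+$ and $Z_-$, and let $N$ be the total number of atoms obtained. Since $\eps$ is partial, the resulting factorization of $UV$ has length at least $3$, and hence at least $k$. This means that $N\ge|I|$.

For $g\in\supp(S)$, let $x_g$ and $y_g$ be the numbers of indices $i\in[1,\ell]$ with $g_i=g$ and with $\eps_i=1$ and $\eps_i=-1$, respectively. Let $J=I\cap[\ell+1,k]$. We keep track of the $W_i$ from which each term comes. At most $\sum_{i\in J}|W_i|$ of the $N$ atoms contain a term from some $W_i$ with $i\in J$. By Assertion A, all the others have the form $g(-g)$ with $g\in\supp(S)$. For a given $g$, there are at most $\min\{x_g,y_g\}$ of these in each of $Z_+$ and $Z_-$. (If $\ord(g)=2$, then $x_g+y_g\le1$ and there are none.) Consequently,
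\[
\sum_g(x_g+y_g)+|J|=|I|\le N\le2\sum_g\min\{x_g,y_g\}+\sum_{i\in J}|W_i|\,,
\]
and so
\[
\delta(\eps)=\sum_g|x_g-y_g|\le\sum_{i=\ell+1}^k(|W_i|-1)=|UV|-2\ell-2s\le4s\,.\qedhere
\]
\end{proof}

Relations are linked to Lemma \ref{4.3} by the following observation, which holds because $g_1+\ldots+g_k=0$.
\begin{itemize}
\item[$(*)$] If $\sum_{i=1}^k\alpha_ig_i=0$ with all $\alpha_i\in[0,2]$, then $\eps=(1-\alpha_1,\ldots,1-\alpha_k)$ is a relation. It is partial if and only if some $\alpha_i$ equals $1$.
\end{itemize}
When an equation involves only some of the $g_i$, we give the other ones the coefficient $\alpha_i=0$, so that $\eps_i=1$ for them.

\subsection*{Assertion D} We have $\min\{\mathsf r_2(G'),|\supp(S)|\}>k-21s$.

\begin{proof}[Proof of Assertion D]
Let $S_0$ consist of all terms of $S$ whose multiplicity in $S$ is at most $4s$.

\smallskip\noindent
CASE 1: \ $|S_0|\le4s$.

Every term outside $S_0$ has multiplicity at least $5$, whence $|\supp(S)|\le4s+k/5$. Since $\ell>4s$, there is an element $g$ with $m=\mathsf v_g(S)>4s$. Let $T=Sg^{-m}$ and $T_0=g^{m-4s-1}$. By $(*)$, an equation as in Lemma \ref{4.3} gives a relation $\eps$. Among its $m$ entries belonging to the terms $g$ of $S$, none is negative and at least $4s+1$ equal $1$. So $\delta(\eps)>4s$, and $\eps$ is not partial by Assertion C. Hence Lemma \ref{4.3} applies and gives
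\[
2(k-2s-m)+(m-4s-1)\le(k+s-1)+4s+k/5\,,
\]
that is, $4k/5-m\le13s$. By Assertion B we obtain $k<44s$, which contradicts $k\ge126s^2$.

\smallskip\noindent
CASE 2: \ $|S_0|>4s$.

Adding elements of $\supp(S_0)$ one at a time, we find a set $E\subset\supp(S_0)$ with $\sum_{g\in E}\mathsf v_g(S)\in[4s+1,8s]$. Let $T$ be obtained from $S$ by deleting all terms lying in $E$, and let $T_0$ be trivial. Again, an equation as in Lemma \ref{4.3} gives a relation of imbalance greater than $4s$, which cannot be partial. Applying Lemma \ref{4.3} in the group $G'$, we get
\[
2(k-10s)\le2|T|\le k+s-1+\min\{\mathsf r_2(G'),|\supp(S)|\}\,,
\]
and this is the assertion.
\end{proof}

We now find an index at which all partial relations vanish. Call $i\in[1,\ell]$ \emph{simple} if $\mathsf v_{g_i}(S)=1$. By Assertion D, the number of simple indices is at least
\[
2|\supp(S)|-\ell>k-42s\ge84s^2\,.
\]
Let $\Lambda\subset\F_2^k$ be spanned by the reductions modulo $2$ of all partial relations. It lies in the kernel of the surjective linear map $\F_2^k\to G'/2G'$ which sends the $i$-th unit vector to $g_i+2G'$. By Assertion D,
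\[
\dim\Lambda\le k-\mathsf r_2(G')<21s\,.
\]
Choose a basis of $\Lambda$ consisting of reductions of partial relations. By Assertion C, each basis vector is nonzero at no more than $4s$ simple indices. Hence there is a simple index $j$ at which all basis vectors, and therefore all vectors of $\Lambda$, vanish. As the entries of a relation lie in $\{-1,0,1\}$, every partial relation has $\eps_j=0$.

Finally, let $T=\prod_{i\in[1,k]\setminus\{j\}}g_i$, and let $T_0$ be trivial. An equation as in Lemma \ref{4.3} gives a relation with $\eps_j=1$, which is not partial. So Lemma \ref{4.3} yields $2(k-1)\le\D(G)-1+\mathsf r_2(G)$, as required.
\end{proof}

\section{Groups with large catenary degree}\label{5}

In this section we extend the characterizations in Proposition \ref{2.3}.4 to an arbitrary distance from the Davenport constant. Since $\D(G)\ge\D^*(G)$, the size condition below excludes only finitely many groups for each $s$.

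\begin{theorem}\label{5.1}
Let $H$ be a Krull monoid with finite class group $G$ and with prime divisors in all classes. Let $s\in\N$, and suppose that $\D(G)\ge\max\{127s^2,2^{2s+1}\}$. Then the following are equivalent{\rm\,:}
\begin{enumerate}
\item[(a)] $\cc(H)=\D(G)-s$.
\item[(b)] $\max\Delta(H)=\D(G)-s-2$.
\item[(c)] Either $\exp(G)=\D(G)-s$, or $G$ is a $2$-group with $\D(2G)=s+1$.
\end{enumerate}
If they hold, then $\cc(H)=\cc^*(G)$.
\end{theorem}

For $s=1$, condition (c) describes the two families found in \cite{GZ15}. We spell out the next case.

\begin{corollary}\label{5.2}
Let $G$ be a finite abelian group with $\D(G)\ge508$. Then $\cc(G)=\D(G)-2$ if and only if $G$ has one of the forms
\[
C_3\oplus C_{3n},\qquad C_2^2\oplus C_{2n},\qquad\text{or}\qquad C_2^{r-2}\oplus C_4^2\,.
\]
\end{corollary}

\begin{proof}
Write $G=K\oplus C_{\exp(G)}$. If $\D(G)=\exp(G)+2$, then $\D^*(K)\le3$, so $K$ is trivial or one of $C_2$, $C_3$, and $C_2^2$. For these four groups $K$, Proposition \ref{2.2}.1 shows that $\D(G)-\exp(G)$ equals $0$, $1$, $2$, and $2$, respectively. A $2$-group $G$ has $\D(2G)=3$ if and only if $2G\cong C_2^2$. Now apply Theorem \ref{5.1} with $s=2$.
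\end{proof}

To exclude odd primes, we need that $\D(G)-\mathsf r_2(G)$ is large when $\mathsf r_2(G)$ is large and $G$ is not a $2$-group. This phenomenon is known from work of Mazur (\cite{Ma}), and much sharper estimates are given by Liu (\cite{Li}). The following weak form, which comes from the binary simplex code, is sufficient here.

\begin{lemma}\label{5.3}
Let $G$ be a finite abelian group which is not a $2$-group, and let $t\in\N$ with $\mathsf r_2(G)+t\ge2^t-1$. Then $\D(G)>\mathsf r_2(G)+t$.
\end{lemma}

\begin{proof}
Put $l=\mathsf r_2(G)+t$. Take a $t\times l$ matrix over $\F_2$ in which every nonzero vector occurs exactly once as a column, the remaining columns being zero. Its row space $C\subset\F_2^l$ has dimension $t$, and every nonzero vector of $C$ has exactly $2^{t-1}$ nonzero entries. Identify $\F_2^l/C$ with $G[2]$, let $f_1,\ldots,f_l$ be the images of the unit vectors, and let $h\in G$ have odd prime order $p$. If $I\subset[1,l]$ is nonempty and $\sum_{i\in I}(f_i+h)=0$, then $I$ is the support of a vector of $C$ and $p$ divides $|I|=2^{t-1}$. This is impossible, so $\prod_{i=1}^l(f_i+h)$ is zero-sum free.
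\end{proof}

\begin{proof}[Proof of Theorem \ref{5.1}]
By Proposition \ref{2.1}, we may replace $H$ by $\mathcal B(G)$. By Proposition \ref{2.3}.1 and \eqref{two}, each of (a), (b), and (c) implies that
\[
\cc(G)\ge\D(G)-s>\tfrac12\D(G)+1\,,
\]
so we assume this throughout. Proposition \ref{2.3}.2 then shows that (a) and (b) are equivalent. We distinguish two cases.

\smallskip\noindent
CASE 1: \ $\cc(G)=\exp(G)$.

Here $\cc(G)=\cc^*(G)$. Since $\exp(G)\ge\D(G)-s>2s+2$, the second alternative in (c) is excluded by \eqref{two}. The first alternative is the same as (a).

\smallskip\noindent
CASE 2: \ $\cc(G)>\exp(G)$.

Theorem \ref{4.1} gives
\[
\D(G)-s\le\cc(G)\le\frac{\D(G)+\mathsf r_2(G)+1}2\,,
\]
and hence $2^{2s+1}\le\D(G)\le\mathsf r_2(G)+2s+1$. Lemma \ref{5.3} with $t=2s+1$ now forces $G$ to be a $2$-group. By \eqref{two} and Proposition \ref{2.3}.1, the upper bound for $\cc(G)$ is attained, that is,
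\[
\cc(G)=\cc^*(G)=\D(G)-(\D(2G)-1)\,.
\]
Thus (a) is the same as the second alternative in (c). Moreover $\D(2G)-1\le s$, whence $\exp(G)\le2s+2<\D(G)-s$ by \eqref{two}, and the first alternative does not occur.
\end{proof}

\end{document}
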